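# Helical broken-axisymmetry state and magnetic state diagram of spin-1 condensate with non-local exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a spin-1 condensate with non-local spin and quadrupole exchange in linear and quadratic Zeeman fields. The mean-field thermodynamic potential is minimized without assuming that the condensate is uniform. Under that assumption, the state diagram is known to be the same as for contact interaction. We show that it can contain two more states, in which the transverse magnetization or the quadrupole moment winds in space. For a wide class of weak long-range interactions, we prove that the ground state is exactly a uniform state or a single helix, in one, two and three dimensions. For convex interactions, we find the new transition line in closed form and obtain four types of diagram. For Yukawa exchange at zero linear Zeeman field, we solve the problem without a small parameter and show that axisymmetry can be broken even when the uniform coupling is antiferromagnetic. We also give the spectrum of the uniform broken-axisymmetry state at all momenta.

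## 1. Introduction

Bose–Einstein condensates of atoms with spin combine superfluidity with magnetic order [1]. For spin 1 and contact interaction [2, 3], the linear and quadratic Zeeman terms select one of four states: ferromagnetic (F), quadrupolar or polar (Q), paramagnetic or antiferromagnetic (P), and broken-axisymmetry (BA) [4, 5]. Rigorous classifications of ground states are also available for ferromagnetic contact interactions at zero field [6].

An interaction of finite range has an independent quadrupole-exchange part [7]. Bulakhov, Peletminskii, Peletminskii and Slyusarenko [8] studied the resulting Hamiltonian with both Zeeman terms. They obtained the BA state, its spectrum at small momenta, and the state diagrams. They concluded that non-locality affects the excitations but makes no qualitative change in the diagrams. However, their condensate occupies only the zero-momentum mode, so its energy involves the interaction only at zero momentum.

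There are reasons to remove this restriction. Competing exchange produces spirals in classical Heisenberg magnets, where the Luttinger–Tisza method proves them to be ground states [9, 10]. Helical textures have been studied in dipolar condensates [11], and spin spirals caused by non-local exchange were recently predicted in trapped binary dipolar condensates [12]. Proving that a helix lies below every other configuration is harder. The Luttinger–Tisza argument needs a quadratic energy and spins of fixed length. A condensate has a quartic energy, a variable density and spin length, and a quadrupole moment that carries a second harmonic. Exact periodic minimizers have been established for scalar local/non-local functionals [13–15], but those results do not cover a spinor field.

In this paper we minimize the thermodynamic potential of the model of [8] over non-uniform condensates. Our main result, Theorem 1, identifies all ground states when the non-local part of the interaction is weak and of long range. It holds exactly at finite range and gives the state diagrams of Section 5. Theorem 2 treats Yukawa exchange without a small parameter. Both theorems show that non-locality can change the diagram qualitatively.

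## 2. Thermodynamic potential of a non-uniform condensate

We choose units in which the kinetic energy is $p^2$. The Hamiltonian of [8] has the one-particle part $p^2-\mu-hS^z-\chi(S^z)^2$ and the pair interaction
$$U(p)+J(p)\,S^i\otimes S^i+K(p)\,\hat q^b\otimes\hat q^b .$$
The three spin matrices and five quadrupole matrices form a set of Gell-Mann generators $\lambda^a$, with $\mathrm{Tr}\,\lambda^a\lambda^b=2\delta^{ab}$. Our $\mu$ is denoted by $\tilde\mu$ in [8].

We replace the field operator by a $c$-number function $\psi(\mathbf x)=(\psi_+,\psi_0,\psi_-)^T$. The density of the thermodynamic potential is then
$$
\varpi[\psi]=\big\langle|\nabla\psi|^2-\psi^\dagger[\mu+hS^z+\chi(S^z)^2]\psi\big\rangle+\frac12\sum_{\mathbf p}\Big[U(p)|n_{\mathbf p}|^2+J(p)|\mathbf s_{\mathbf p}|^2+K(p)|\mathbf q_{\mathbf p}|^2\Big], \tag{1}
$$
where $n=\psi^\dagger\psi$, $s^i=\psi^\dagger S^i\psi$ and $q^b=\psi^\dagger\hat q^b\psi$.

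Space has dimension one, two or three. We admit every $\psi\in H^1_{\rm loc}$ that is periodic, up to constant overall phase factors, with respect to some lattice. The cell may have any size and shape. Brackets denote the cell average, $f_{\mathbf p}=\langle fe^{-i\mathbf p\cdot\mathbf x}\rangle$, and $\|f\|^2=\langle|f|^2\rangle$. A *ground state* minimizes (1) over all such functions and lattices.

We write the interactions as
$$
U(p)=U(0)+\frac{u(\ell^2p^2)}{\ell^2},\qquad J(p)=J(0)+\frac{j(\ell^2p^2)}{\ell^2},\qquad K(p)=K(0)+\frac{k(\ell^2p^2)}{\ell^2}. \tag{2}
$$
The functions $u,j,k$ are bounded, belong to $C^2[0,\infty)$, and vanish at zero. Large $\ell$ describes a contact interaction with a tail of range $\ell$, whose energy is comparable to the kinetic energy at that range. The derivatives $j'(0)$ and $k'(0)$ are the parameters $J'(0)$ and $K'(0)$ of [8].

It is convenient to use the following components of $\mathbf s$ and $\mathbf q$:
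$$
\begin{gathered}
s_1=\sqrt2\,(\psi_+\psi_0^*+\psi_0\psi_-^*),\qquad q_1=\sqrt2\,(\psi_+\psi_0^*-\psi_0\psi_-^*),\\
q_2=2\psi_+\psi_-^*,\qquad q_0=(n-3|\psi_0|^2)/\sqrt3 .
\end{gathered} \tag{3}
$$
Thus $|\mathbf s|^2=(s^z)^2+|s_1|^2$ and $|\mathbf q|^2=q_0^2+|q_1|^2+|q_2|^2$. Under the symmetry $\psi\to e^{i\theta+i\phi S^z}\psi$, a component with subscript $m$ is multiplied by $e^{im\phi}$.

Since $|\mathbf s|^2+|\mathbf q|^2=4n^2/3$, the potential of a uniform state is
$$
W(\psi)=\frac{\tilde v}2n^2+\frac{\tilde c}2|\mathbf s|^2-\psi^\dagger[\mu+hS^z+\chi(S^z)^2]\psi, \tag{4}
$$
with $\tilde v=U(0)+\frac43K(0)$ and $\tilde c=J(0)-K(0)$. We assume $\tilde v>0$ and $\tilde v+\tilde c>0$.

A *helix* is a state
$$
\psi(\mathbf x)=e^{i(S^z-\sigma)\mathbf Q\cdot\mathbf x}\,\Psi,\qquad \sigma=\frac{\Psi^\dagger S^z\Psi}{\Psi^\dagger\Psi}, \tag{5}
$$
with a constant spinor $\Psi$. This includes the uniform states, for which $\mathbf Q=0$. Put $t=\ell^2Q^2$ and $D(\Psi)=|(S^z-\sigma)\Psi|^2$, with $D(0)=0$. Substitution into (1) gives
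$$
\begin{gathered}
\varpi=W(\Psi)+\ell^{-2}F(\Psi,t),\qquad F=tD+A_1+A_2,\\
A_1(\Psi,t)=\tfrac12|s_1|^2j(t)+\tfrac12|q_1|^2k(t),\qquad A_2(\Psi,t)=\tfrac12|q_2|^2k(4t).
\end{gathered} \tag{6}
$$
We shall also use the following consequence of (3):
$$
|s_1|^2+|q_1|^2+4|q_2|^2=4nD. \tag{7}
$$

## 3. Uniform states and excitation spectrum

Let $\Psi^\circ=\sqrt{n_0}\,\zeta$ minimize $W$, with $n_0>0$ and $|\zeta|=1$. Set $v=n_0\tilde v$ and $c=n_0\tilde c$. We call $\Psi^\circ$ *regular* if its orbit $\{e^{i\theta+i\phi S^z}\Psi^\circ\}$ contains all minimizers and the Hessian of $W$ is positive definite in the directions normal to this orbit.

The minimizers are known [1, 4, 5]. Away from the transition lines they are the four states of Table 1, where
$$
\beta=\frac h{|\chi|},\qquad \nu=\frac{\chi^2-h^2}{2|\chi|},\qquad \xi=\frac{\nu}{|c|}.
$$
The BA solutions found in [8] for other signs of $c$ and $\chi$ are stationary points of $W$, but not its global minima.

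**Table 1.** Regular minima of $W$. For F and Q, the state must also be the only minimizing one.

| State | $\zeta$ | $\mu$ | Conditions |
|---|---|---|---|
| F$_\pm$ | $(1,0,0)$, $(0,0,1)$ | $v+c-\chi\mp h$ | $\pm h>\max(c,-\chi)$ |
| Q | $(0,1,0)$ | $v$ | $c-\chi>\sqrt{c^2+h^2}$ |
| P | $\zeta_\pm^2=\frac12(1\pm h/c)$, $\zeta_0=0$ | $v-\chi$ | $\chi>0$, $-c<h<c$ |
| BA | $\zeta_\pm=\frac12(1\pm\beta)\sqrt{1-\xi}$, $\zeta_0^2=\xi+\frac12(1-\beta^2)(1-\xi)$ | $v+c+\nu$ | $c<0$, $\chi<0$, $0<\xi<1$ |

Let us check regularity. Apart from the density mode, the quadratic part of $W$ has the eigenvalues $\chi\pm h$ and $2(\pm h-c)$ at F$_\pm$. At Q they are $c-\chi\pm\sqrt{c^2+h^2}$. For P, regularity follows from
$$
W-W_{\min}=\frac{\tilde v}2(n-n_0)^2+\frac{\tilde c}2\Big(s^z-\frac h{\tilde c}\Big)^2+\frac{\tilde c}2|s_1|^2+\chi|\psi_0|^2 .
$$
For BA, put $Z=\psi_0^2-2\psi_+\psi_-$, so that $|\mathbf s|^2=n^2-|Z|^2$. Then
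$$
\begin{aligned}
W-W_{\min}={}&\frac{\tilde v+\tilde c}2(n-n_0)^2+\frac{|\chi|}2\big[(1-\beta)|\psi_+|-(1+\beta)|\psi_-|\big]^2\\
&+\frac{|\tilde c|}2(|Z|-n_0\xi)^2+\nu\big(|Z|-|\psi_0|^2+2|\psi_+\psi_-|\big).
\end{aligned}
$$
All four terms are non-negative. The last one fixes $\Theta=\arg(\psi_+\psi_-/\psi_0^2)=0$, and equals $|\tilde c|n_0^2\zeta_0^2\zeta_+\zeta_-\Theta^2$ to second order. The first three fix the moduli. They are squares of functions with independent differentials, because $n-|Z|=(|\psi_+|+|\psi_-|)^2$ near the minimum at $\Theta=0$. Hence the BA minimum is regular.

The weight of the spin term in (7) will determine the diagram. It vanishes for P. For BA, Table 1 gives
$$|s_1|^2=n_0^2(1-\xi)[1-\beta^2+\xi(1+\beta^2)],\qquad D=\tfrac12n_0(1-\xi)(1-\beta^2+2\xi\beta^2),$$
so that
$$
\varrho\equiv\frac{|s_1|^2}{4n_0D}=\frac{h^2+\chi^2+2c\chi}{4(h^2+c\chi)}. \tag{8}
$$

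We next obtain the BA spectrum at all momenta by the standard linearization. Take $\zeta$ real and put $\psi=\Psi^\circ+X+iY$ and $\Pi=\zeta\zeta^T$. The sum of $\lambda^a\Pi\lambda^a$ equals $1+\Pi/3$ over the five real generators and $1-\Pi$ over the three imaginary ones. Also, $(\zeta^T\lambda^a\zeta)\lambda^a=2\Pi-2/3$. With these identities, the quadratic part of (1) becomes $\sum_{\mathbf p}(X_{\mathbf p}^\dagger L_+X_{\mathbf p}+Y_{\mathbf p}^\dagger L_-Y_{\mathbf p})$, where
$$
\begin{aligned}
L_+&=B_p+2v_p\Pi+2c_p(S^x\Pi S^x+S^z\Pi S^z),\qquad L_-=B_p+2c_pS^y\Pi S^y,\\
B_p&=p^2\Pi+\tilde\varepsilon_p(1-\Pi)+v-\mu-hS^z-\chi(S^z)^2+c\,(\zeta^TS^i\zeta)S^i .
\end{aligned} \tag{9}
$$
Here $v_p=n_0[U(p)+\frac43K(p)]$, $c_p=n_0[J(p)-K(p)]$ and $\tilde\varepsilon_p=p^2+2n_0[K(p)-K(0)]$.

The equations of motion are $\dot X=L_-Y$ and $\dot Y=-L_+X$. The three branches are therefore the roots of
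$$\det(\omega^2-L_-L_+)=0 .$$
The second variation of (1) is non-negative if and only if $L_\pm\ge0$ for all $p$.

The determinant of $L_-$ has a simple form. By symmetry, $L_-(0)$ annihilates $\zeta$ and $S^z\zeta$. Its remaining eigenvalue is its trace, $M=2|c|+2h^2/|\chi|$. The vector $iS^y\zeta$ is orthogonal to $\zeta$ and has squared norm $(1+\xi)/2$. Its squared projection on the direction of $(S^z-\sigma)\zeta$ is $\varrho$. Consequently,
$$
\det L_-=p^2\Big\{\tilde\varepsilon_p(\tilde\varepsilon_p+M)+(c_p-c)\big[(1+\xi)\tilde\varepsilon_p+2\varrho M\big]\Big\}. \tag{10}
$$
At small momenta this is $M\kappa p^4+o(p^4)$, where
$$
\kappa=\varrho\,\alpha_J+(1-\varrho)\,\alpha_K,\qquad \alpha_J=1+2n_0j'(0),\qquad\alpha_K=1+2n_0k'(0). \tag{11}
$$
Since $L_+(0)>0$, the uniform BA state is dynamically unstable whenever $\kappa<0$. By (7), the same quantity controls the energy of a slow twist: $\partial_tF(\Psi^\circ,0)=D\kappa$.

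## 4. Helical states

Let $\mathcal M$ be the set of harmonics on which the non-local interaction acts. It is empty for F and Q, and $\mathcal M=\{2\}$ for P. For BA we take $\mathcal M=\{1,2\}$, or $\mathcal M=\{1\}$ if $k\equiv0$. For P and BA we need the following assumption.

**Condition (C).** There are $t_0\ge0$ and weights $\theta_m>0$, $m\in\mathcal M$, with sum one, such that each function
$$f_m(t)=\theta_mD(\Psi^\circ)\,t+A_m(\Psi^\circ,t)$$
has its unique global minimum on $[0,\infty)$ at $t_0$. Moreover, one of the following holds:

- (a) $f_m'(t_0)=0$ and $f_m''(t_0)>0$ for all $m\in\mathcal M$;
- (b) $t_0=0$ and $f_m'(0)>0$ for all $m\in\mathcal M$.

**Theorem 1.** *Let $\Psi^\circ$ be a regular minimum from Table 1. If it is P or BA, assume (C). Then there is a finite $\ell_0$ such that the following holds for all $\ell\ge\ell_0$.*

1. *If $\Psi^\circ$ is F or Q, it is the only ground state, up to a constant phase.*
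2. *If $\Psi^\circ$ is P or BA, the ground states are exactly the helices (5) for which $(\Psi,t)$ minimizes (6). They are unique up to a constant phase, a spin rotation about $z$, and the direction of $\mathbf Q$. The spinor $\Psi$ has the same occupied components as $\Psi^\circ$. As $\ell\to\infty$, it approaches the orbit of $\Psi^\circ$, and $\ell^2Q^2\to t_0$.*

*The same $\ell_0$ can be used in a neighbourhood of the given $\mu,h,\chi$.*

The proof is given in Appendix A. Table 2 lists three classes of interactions that satisfy (C). The function $u$ is arbitrary in all of them.

**Table 2.** Interactions covered by Theorem 1. In the last two rows, the minimum must be unique and satisfy (a) or (b).

| State | Interaction | Function minimized by $t_0$ |
|---|---|---|
| BA | $j''>0$ and $k''>0$ | $F(\Psi^\circ,t)$ |
| BA | $k\equiv0$, any $j$ | $t+2n_0\varrho\,j(t)$ |
| P | any $j$ and $k$ | $4t+2n_0k(4t)$ |

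The last two rows involve a single harmonic, so (C) follows directly from (6) and (7). In the first row, the bounded and strictly convex functions $A_m$ have negative derivatives. Let $t_0$ minimize $F$, and choose
$$\theta_m=\frac{A_m'(t_0)}{A_1'(t_0)+A_2'(t_0)} .$$
Then each $f_m$ is strictly convex and $f_m'(t_0)=\theta_m\partial_tF(\Psi^\circ,t_0)$, which proves (C). This class contains repulsive Gaussian and Yukawa tails and their finite positive combinations.

For $Q\ne0$, Theorem 1 gives two new states:

- In the *helical BA state*, the magnetization winds on a cone with wave vector $\mathbf Q$, and the quadrupole moment contains the harmonics $\mathbf Q$ and $2\mathbf Q$.
- In the *helical P state*, the magnetization stays along $z$, while the transverse axes of the quadrupole moment rotate.

Both have constant density and zero mass current, but carry the spin current $2D\mathbf Q$.

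The long-range assumption can be dropped in the following case. Let $U$ and $K$ be constant, and let
$$J(p)=J_\infty+\frac g{p^2+p_0^2},\qquad g>0,\qquad c_\infty=J_\infty-K .$$

**Theorem 2.** *Assume $h=0$, $\chi<0$, $\mu>0$, $\tilde v+c_\infty>0$ and $g\mu^2>\tilde vp_0^4(2\mu+p_0^2)$. Then $\min\varpi$ equals the minimum over $a\ge b\ge0$ of*
$$
V(a,b)=\frac{\tilde v}2(a^2+b^2)^2+2c_\infty a^2b^2-\mu(a^2+b^2)+\big(2\sqrt{2g}\,a-p_0^2-\chi\big)b^2 . \tag{12}
$$
*Up to a constant phase and a spin rotation about $z$, the ground states in the Cartesian basis are exactly*
$$
\psi=a\,\mathbf e_z+ib\,(\mathbf e_x\cos\mathbf Q\cdot\mathbf x+\mathbf e_y\sin\mathbf Q\cdot\mathbf x),\qquad Q^2=\sqrt{2g}\,a-p_0^2>0, \tag{13}
$$
*where $(a,b)$ minimizes $V$. With $n_0=\mu/\tilde v$ and $c=n_0(c_\infty+g/p_0^2)$, every minimizer has $b>0$ if*
$$
|\chi|<-2c+\Big(\frac{\sqrt{2gn_0}}{p_0}-p_0\Big)^2 . \tag{14}
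$$

The proof is given in Appendix B. Uniform theory gives the threshold $|\chi|=-2c$, so the last term in (14) enlarges the BA region. It can even create such a region at $c>0$. For example, take $p_0=1$, $g=8$, $c_\infty=-6$ and $\tilde v=\mu=10$. Then $c=2$, and the uniform minimum is Q for all $\chi<0$. The ground state is nevertheless a BA helix for $-5<\chi<0$.

## 5. Stability conditions and magnetic state diagrams

Let $j''>0$ and $k''>0$, and let $\ell$ be large. We show that the P or BA ground state is uniform if and only if $\kappa\ge0$, with no correction depending on $\ell$.

If $\kappa<0$, then $F(\Psi^\circ,t)<0$ for small $t>0$, so the ground state has $Q\neq0$. For the converse, let $(\Psi,t)$ minimize (6), and let $z$ be the distance from $\Psi$ to the orbit of $\Psi^\circ$. By Theorem 1, $z$ is small and $t$ is bounded. Regularity, strict convexity and $F(\cdot,0)=0$ give constants $\delta,C>0$ such that
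$$
0\ge\ell^2[W(\Psi)-W_{\min}]+F(\Psi,t)\ge\delta\ell^2z^2-Czt+D(\Psi^\circ)\kappa t+\delta t^2\ge D(\Psi^\circ)\kappa t+\frac\delta2t^2 .
$$
Thus $t=0$ for $\kappa\ge0$. For $\kappa<0$ we obtain $t\le2D(\Psi^\circ)|\kappa|/\delta$. The wave vector therefore grows continuously from zero, as at a Lifshitz transition [16].

In the P region $\kappa=\alpha_K$. At fixed $n_0$, this region is entirely uniform for $\alpha_K\ge0$ and entirely helical for $\alpha_K<0$.

In the BA region $\kappa$ depends on the fields. By (8) and (11), the ground state is helical if and only if
$$
\alpha_J\,(h^2+\chi^2+2c\chi)+\alpha_K\,(3h^2-\chi^2+2c\chi)<0 . \tag{15}
$$
Equality defines the new separatrix, on which $\varrho=\varrho_c\equiv\alpha_K/(\alpha_K-\alpha_J)$.

The weight $\varrho$ takes every value in $(\frac12,1)$ in the BA region. It tends to $\frac12$ at the boundaries with F$_\pm$, and to 1 at the point $h=0$, $\chi=2c$ of the boundary with Q. Since $\kappa$ is affine in $\varrho$, there are exactly four types of diagram, listed in Table 3.

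**Table 3.** Ground state in the BA region at fixed $n_0$.

| Type | Interaction | Ground state |
|---|---|---|
| I | $\alpha_J\ge0$, $\alpha_J+\alpha_K\ge0$ | uniform everywhere |
| II | $\alpha_J<0<\alpha_J+\alpha_K$ | helical for $\varrho>\varrho_c$ (next to $h=0$, $\chi=2c$), uniform otherwise |
| III | $\alpha_J+\alpha_K<0<\alpha_J$ | helical for $\varrho<\varrho_c$ (next to F$_\pm$), uniform otherwise |
| IV | $\alpha_J\le0$, $\alpha_J+\alpha_K\le0$, not both zero | helical everywhere |

All four types occur. Indeed, the Yukawa tails $j(t)=-j_1t/(1+t)$ and $k(t)=-k_1t/(1+t)$, with $j_1,k_1>0$, realize every pair $\alpha_J,\alpha_K<1$. Only type I agrees with the contact theory. Type III is driven by the quadrupole exchange: it requires $\alpha_K<0$ while the spin channel still favours a uniform state.

## 6. Summary

We have found the global minima of the mean-field potential of a spin-1 condensate with weak long-range spin and quadrupole exchange. The F and Q states survive. The P and BA states, which break the axial symmetry, either survive or turn into exact helices. For convex interactions the choice is decided by the sign of $\kappa$, which adds the separatrix (15) to the diagram. For Yukawa exchange we have obtained the helical ground state without a small parameter, including a range where uniform theory predicts no magnetization.

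As in [8], the diagrams refer to the $c$-number potential, without quantum or thermal fluctuations. We have not computed $\ell_0$, and the proof of Theorem 1 is not uniform near the transition lines of the contact theory. Interactions that violate (C) are not classified by Theorem 1, although the spectrum (9) and the instability at $\kappa<0$ apply to them as well.

## Appendix A. Lower bound for the thermodynamic potential

Measure lengths in units of $\ell$ and put $\Lambda=\ell^2$. Group the densities by harmonic, with the corresponding kernels:
$$
\begin{gathered}
\gamma_0=(n,s^z,q_0)^T,\qquad\gamma_1=(s_1,q_1)^T,\qquad\gamma_2=q_2,\\
N_0=\tfrac12\mathrm{diag}(u,j,k),\qquad N_1=\tfrac12\mathrm{diag}(j,k),\qquad N_2=\tfrac12k .
\end{gathered}
$$
Then $A_m(\psi,t)=\gamma_m^\dagger N_m(m^2t)\gamma_m$, and
$$
E[\psi]\equiv\ell^2\varpi=\langle|\nabla\psi|^2+\Lambda W\rangle+T_0+T_1+T_2,\qquad T_m=\sum_{\mathbf p}\gamma_{m,\mathbf p}^\dagger N_m(p^2)\gamma_{m,\mathbf p}.
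$$
Below, $C$ and $\delta$ are positive constants that may change from line to line. They do not depend on large $\Lambda$, on $\psi$, or on the lattice.

The plan is to apply a Luttinger–Tisza bound [9, 10] to the phase of each harmonic. We show that all errors are quadratic in the distance from the optimal orbit, so that $\Lambda W$ absorbs them.

### A.1. The optimal helix

Let $e(\psi,t)=\Lambda W(\psi)+F(\psi,t)$. For F and Q, take $(\Psi,t)=(\Psi^\circ,0)$. For P and BA, let $(\Psi,t)$ minimize $e$.

This minimum exists for large $\Lambda$. Indeed, $e(\Psi^\circ,0)=\Lambda W_{\min}$ and $F\ge-C|\psi|^4$. Hence, on the set $e\le\Lambda W_{\min}$, the spinor lies within $o(1)$ of the orbit of $\Psi^\circ$. On this set $D\ge\delta$ and $F\le0$, which bounds $t$.

After a symmetry transformation, $\Psi-\Psi^\circ$ is normal to the orbit and tends to zero. Also $t\to t_0$, because $F(\Psi^\circ,\cdot)=\sum f_m$ has a unique minimum. The function $e(\cdot,t)$ is strictly convex on a fixed ball in the normal space, so its minimizer there is unique. For P, the symmetry $\psi_0\to-\psi_0$ then forces $\Psi_0=0$.

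From now on, evaluate $f_m$ at $\Psi$ and write $D_*=D(\Psi)$. In case (b), $\partial_tF>0$ near $(\Psi^\circ,0)$, so $t=0$, and we keep the weights. In case (a), replace them by
$$\theta_m=A_m'(t)\Big/\sum_{l\in\mathcal M}A_l'(t).$$
These converge to the original weights. They give $f_m'(t)=\theta_m\partial_tF(\Psi,t)$, which is zero if $t>0$ and non-negative if $t=0$.

In both cases $f_m$ converges locally in $C^2$ to the function in (C), and it grows linearly at infinity. Therefore
$$
f_m(\tau)-f_m(t)\ge\delta\min(1,|\tau-t|)^2\qquad\text{for all }\tau\ge0. \tag{A.1}
$$

Let $\mathcal O$ be the orbit of $\Psi$. Put $d=\mathrm{dist}(\psi,\mathcal O)$ and $r=d+d^2$. Then
$$
e(\psi,t)-e(\Psi,t)\ge\delta\Lambda r^2\qquad\text{for all }\psi\in\mathbb C^3. \tag{A.2}
$$
For small $d$ this is Taylor's formula, since $\Psi$ is a critical point and the normal Hessian of $e/\Lambda$ is uniformly positive. For $d$ bounded away from zero, it follows from $W-W_{\min}\ge\delta r^2$, $|F|\le Cr^2$ and $e(\Psi,t)\le\Lambda W_{\min}$.

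These arguments also apply when $\mu,h,\chi$ vary in a sufficiently small neighbourhood. All constants are thus locally uniform in these parameters.

### A.2. Harmonics outside $\mathcal M$

The vector $\gamma_0$ is constant on $\mathcal O$, so $|\gamma_0(\psi)-\gamma_0(\Psi)|\le Cr$. The constant does not contribute to $T_0$, because $N_0(0)=0$. For $m\in\{1,2\}\setminus\mathcal M$, either $N_m\equiv0$, or $\gamma_m$ vanishes on $\mathcal O$ and $|\gamma_m|\le Cr$. With $A_0=0$, we have in all these cases
$$
T_m\ge\langle A_m(\psi,t)\rangle-C\|r\|^2,\qquad m\notin\mathcal M. \tag{A.3}
$$
For F and Q, (A.2) and (A.3) give
$$E-\Lambda W_{\min}\ge\|\nabla\psi\|^2+(\delta\Lambda-C)\|r\|^2 .$$
This proves part 1 of the theorem. We now consider P and BA.

### A.3. Phase variable and kinetic energy

There is a fixed $d_0>0$ such that the region $d<d_0$ has smooth local coordinates
$$\psi=e^{i\theta+i\phi S^z}(\Psi+\eta),\qquad|\eta|=d .$$
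Here $\eta$ is orthogonal to $i\Psi$ and $iS^z\Psi$ in the real scalar product. The angle $\phi$ is defined modulo $2\pi$ for BA and modulo $\pi$ for P.

Fix $m\in\mathcal M$. Let $w(\psi)$ be $e^{im\phi}$ times a smooth cutoff with values in $[0,1]$, equal to 1 for $d\le d_0/2$ and to 0 for $d\ge3d_0/4$. The function $w$ has bounded derivatives and does not depend on the overall phase. Thus $w(\psi(\mathbf x))$ is a periodic $H^1$ function. With $\Gamma=\gamma_m(\Psi)$,
$$
|\gamma_m-w\Gamma|\le Cr,\qquad0\le1-|w|^2\le C\min(r,r^2). \tag{A.4}
$$

Along a curve in the region $d\le d_0/2$, put $X=i(\dot\theta+S^z\dot\phi)$. Since $\dot\eta$ is orthogonal to $X\Psi$,
$$
|\dot\psi|^2=|X(\Psi+\eta)|^2+2\,\mathrm{Re}\,(X\eta)^\dagger\dot\eta+|\dot\eta|^2\ge|X(\Psi+\eta)|^2-|X\eta|^2 .
$$
The vectors $\Psi$ and $S^z\Psi$ are independent, so $|X\eta|^2\le Cd^2|X(\Psi+\eta)|^2$ for small $d_0$. Minimization over $\dot\theta$ gives $|X(\Psi+\eta)|^2\ge D(\psi)\dot\phi^2$. Hence
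$$
|\nabla\psi|^2\ge m^{-2}G(\psi)\,|\nabla w|^2, \tag{A.5}
$$
where $G=(1-Cd^2)D(\psi)$ for $d\le d_0/2$, and $G$ is a small positive constant elsewhere. We take $d_0$ so small that $G_0\equiv\frac12\inf G\ge\delta$.

The function $H=D_*-D_*^2/G$ is bounded, and $H=D(\psi)-D_*+O(d^2)$ near $\mathcal O$. Since $D(\psi)\le|\psi|^2$, the following bounds hold everywhere:
$$
|H|\le Cr,\qquad D_*+H\ge D(\psi)-Cr^2 . \tag{A.6}
$$

### A.4. Estimate of the local wave number

Put $t_m=m^2t$ and
$$R_m=\sum_{\mathbf p}\min(1,|p^2-t_m|)^2\,|w_{\mathbf p}|^2 .$$
Choose a smooth radial function $0\le b(p)\le1$, equal to 1 for $p\le P$ and to 0 for $p\ge2P$. The constant $P$ satisfies $P^2\ge t_m+1$ and is fixed below, independently of $\Lambda$.

Define $y$ by $y_{\mathbf p}=b(p)w_{\mathbf p}$. It is the convolution of $w$ with a fixed Schwartz function, so $|y|+|\nabla y|\le C$ for every lattice. We claim that
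$$
\big\||\nabla y|^2-t_m\big\|\le C\big(\sqrt{R_m}+\|r\|\big). \tag{A.7}
$$
To prove this, use the identity
$$
|\nabla y|^2-t_m=\big(\tfrac12\Delta+t_m\big)(|y|^2-1)-\mathrm{Re}\,y^*(\Delta+t_m)y .
$$
The last term has norm at most $C\sqrt{R_m}$. The function $|y|^2-1$ contains only momenta $p\le4P$, so the first term has norm at most $C\||y|^2-1\|$. Finally, $\|y-w\|^2\le R_m$, and (A.4) gives $\||y|^2-1\|\le C(\sqrt{R_m}+\|r\|)$. This proves (A.7).

### A.5. Harmonics in $\mathcal M$

We start from the identity
$$
G|\nabla w|^2=D_*\big(2\,\mathrm{Re}\,\nabla w^*\!\cdot\!\nabla y-|\nabla y|^2\big)+H|\nabla y|^2+G\Big|\nabla w-\frac{D_*}G\nabla y\Big|^2 .
$$
Since $1-D_*/G=H/D_*$, the last term is at least $G_0|\nabla(w-y)|^2-Cr^2$. Average the identity and apply (A.6) and (A.7) to the middle term. This gives
$$
\langle G|\nabla w|^2\rangle\ge\sum_{\mathbf p}\Omega(p)\,p^2|w_{\mathbf p}|^2+t_m\langle H\rangle-C\|r\|\big(\sqrt{R_m}+\|r\|\big), \tag{A.8}
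$$
where $\Omega=D_*(2b-b^2)+G_0(1-b)^2$. Note that $\Omega=D_*$ for $p\le P$, and $\Omega\ge G_0$ for all $p$.

For the interaction, write $N_m(p^2)=N_m(t_m)+[N_m(p^2)-N_m(t_m)]$. The bracket has norm at most $C\min(1,|p^2-t_m|)$. In the part of $T_m$ containing the bracket, substitute $\gamma_m=w\Gamma+O(r)$ and use the Cauchy–Schwarz inequality. With $a(\tau)=\Gamma^\dagger N_m(\tau)\Gamma$, we obtain
$$
T_m\ge\langle A_m(\psi,t)\rangle+\sum_{\mathbf p}[a(p^2)-a(t_m)]\,|w_{\mathbf p}|^2-C\|r\|\big(\sqrt{R_m}+\|r\|\big). \tag{A.9}
$$

Multiply (A.8) by $\theta_m/m^2$ and add (A.9). The coefficient of $|w_{\mathbf p}|^2$ satisfies
$$
\frac{\theta_m}{m^2}\Omega(p)p^2+a(p^2)-a(t_m)\ge\theta_mD_*t+\delta\min(1,|p^2-t_m|)^2 .
$$
For $p\le P$ this is (A.1) with $\tau=p^2/m^2$. For $p>P$ it holds once $P$ is large enough, because $a$ is bounded and $G_0$ does not depend on $P$. This fixes $P$.

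Next, (A.4) gives $\sum|w_{\mathbf p}|^2\ge1-C\|r\|^2$. We use this together with (A.5) and (A.6), and absorb the term $\|r\|\sqrt{R_m}$ by Young's inequality. The result is
$$
\theta_m\|\nabla\psi\|^2+T_m\ge\big\langle\theta_mtD(\psi)+A_m(\psi,t)\big\rangle+\delta R_m-C\|r\|^2 . \tag{A.10}
$$

Sum (A.10) over $\mathcal M$, and add (A.3) and $\Lambda\langle W\rangle$. The local terms combine into $\langle e(\psi,t)\rangle$. By (A.2),
$$
E[\psi]-e(\Psi,t)\ge(\delta\Lambda-C)\|r\|^2+\delta\sum_{m\in\mathcal M}R_m . \tag{A.11}
$$
The helix has $E=e(\Psi,t)$, so it is a ground state for $\Lambda>C/\delta$.

### A.6. Uniqueness

By (A.11), every ground state has $r=0$ and $R_m=0$. Take the smallest $m\in\mathcal M$. Then $|w|=1$ and $-\Delta w=m^2t\,w$. Thus $w=e^{im\phi}$ with a smooth real function $\phi$ on the whole space, and
$$\Delta\phi=0,\qquad|\nabla\phi|^2=t .$$
By Liouville's theorem, $\nabla\phi$ is constant.

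The value of $w$ determines a point of $\mathcal O$ up to its overall phase. Hence $\psi=z(\mathbf x)\,e^{i(S^z-\sigma)\phi}\Psi$ with $|z|=1$. Since $\Psi^\dagger(S^z-\sigma)\Psi=0$, the energy of this state is $e(\Psi,t)+|\Psi|^2\|\nabla z\|^2$. Therefore $z$ is constant, which completes the proof of Theorem 1. ∎

## Appendix B. Solving the minimization problem for Yukawa exchange

In the Cartesian basis, $(S^i)_{kl}=-i\varepsilon_{ikl}$, every spinor can be written as
$$\psi=e^{i\theta}(a\,\mathbf e_1+ib\,\mathbf e_2),\qquad a\ge b\ge0,$$
with real orthonormal $\mathbf e_1,\mathbf e_2$. Put $\mathbf e_3=\mathbf e_1\times\mathbf e_2$. Then
$$
n=a^2+b^2,\qquad\mathbf s=2ab\,\mathbf e_3,\qquad\psi^\dagger(S^z)^2\psi=n-|\psi_z|^2,\qquad|\psi_z|\le a .
$$
Introduce the auxiliary field $\boldsymbol\Phi=b\,\mathbf e_3=\mathbf s/2a$, with $\boldsymbol\Phi=0$ at $\psi=0$. We first prove that
$$
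|\nabla\psi|^2\ge|\nabla a|^2+|\nabla\boldsymbol\Phi|^2 . \tag{B.1}
$$

At a point with $a>b>0$, write $\dot\psi=e^{i\theta}(\mathbf X+i\mathbf Y)$ and take components along $\mathbf e_1,\mathbf e_2,\mathbf e_3$. Then
$$
\dot n=2(aX_1+bY_2),\qquad\dot{\mathbf s}=2\big[(bX_1+aY_2)\,\mathbf e_3-bX_3\,\mathbf e_1-aY_3\,\mathbf e_2\big].
$$
It follows that $\dot a=X_1$, $\dot b=Y_2$ and
$$\dot{\boldsymbol\Phi}=Y_2\,\mathbf e_3-\frac baX_3\,\mathbf e_1-Y_3\,\mathbf e_2 .$$
Hence $\dot a^2+|\dot{\boldsymbol\Phi}|^2\le|\dot\psi|^2$.

The excluded points are the zeros of the polynomial $|\mathbf s|^2(n^2-|\mathbf s|^2)$. A segment with an endpoint outside this set meets it only finitely many times. The continuous map $\psi\mapsto(a,\boldsymbol\Phi)$ is therefore 1-Lipschitz on $\mathbb C^3$, which gives (B.1).

We now complete the square in the Yukawa term. A related calibration for scalar Yukawa energies appears in [15]. Using (B.1) and $\boldsymbol\Phi\cdot\mathbf s=2ab^2$, we get
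$$
\varpi\ge\Big\langle V(a,b)+|\nabla a|^2+|\chi|\,(a^2-|\psi_z|^2)\Big\rangle+\sum_{\mathbf p}\frac{\big|(p^2+p_0^2)\boldsymbol\Phi_{\mathbf p}-\sqrt{g/2}\;\mathbf s_{\mathbf p}\big|^2}{p^2+p_0^2}\ge\min V. \tag{B.2}
$$

The quartic part of $V$ is positive definite, so $V$ attains its minimum. At a minimizer,
$$
-\Big(\mu+\frac{p_0^2}2\Big)n\le V(a,b)\le V\big(\sqrt{\mu/\tilde v},0\big)=-\frac{\mu^2}{2\tilde v}.
$$
By the assumption of the theorem, this implies $2ga^2\ge gn>p_0^4$. Thus $Q^2>0$ in (13). For that state, the kinetic and Yukawa energies add up to
$$Q^2b^2+\frac{2ga^2b^2}{Q^2+p_0^2}=\big(2\sqrt{2g}\,a-p_0^2\big)b^2 .$$
Its potential is therefore $\min V$.

Conversely, suppose that $\varpi=\min V$. Then (B.2) makes $a$ constant. So is $b$, because $V$ is strictly convex in $b^2$. The vanishing of the sum in (B.2) gives $-\Delta\boldsymbol\Phi=Q^2\boldsymbol\Phi$. The equality $|\psi_z|=a$ allows us to choose $\mathbf e_1=\mathbf e_z$, so that
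$$\psi=z(\mathbf x)\,(a\,\mathbf e_z+i\,\boldsymbol\Phi\times\mathbf e_z),\qquad|z|=1,\qquad\Phi^z=0 .$$
If $b>0$, the argument of Section A.6 shows that $\Phi^x+i\Phi^y$ is a plane wave. For any $b$, the factor $z$ adds $n\|\nabla z\|^2$ to the energy and must be constant. This gives (13).

Finally, a minimizer with $b=0$ must have $a^2=n_0=\mu/\tilde v$ and
$$
\frac{\partial V}{\partial(b^2)}=2c_\infty n_0+2\sqrt{2gn_0}-p_0^2+|\chi|\ge0 .
$$
This inequality is the negation of (14), which completes the proof of Theorem 2. ∎
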